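# On the existence theory for activated Euler fluids and a proof without Lipschitz truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the first part of this paper we show that a monotone constitutive equation survives a weak limit of solutions to the balance of linear momentum, even when the velocity is not an admissible test function. The argument compares the velocity with a linear Stokes flow in the whole space, whose right-hand side is cut off at a suitable level. It replaces the solenoidal Lipschitz truncation. In the second part we deduce the existence theorems of Blechta, Málek and Rajagopal for steady and unsteady flows of activated Euler fluids. We cover the whole range $r>6/5$, all their boundary conditions, the energy inequality and the assertions on the pressure.

## 1. Introduction

An activated Euler fluid offers no resistance to shearing until the shear rate reaches a threshold, and it is viscous beyond that threshold. Blechta, Málek and Rajagopal [3] arrived at this response while classifying incompressible fluids. Their main theorem provides global weak solutions for three-dimensional internal flows whenever the growth exponent $r$ of the response exceeds $6/5$. It covers no-slip as well as slip boundary conditions, and it has a steady counterpart.

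The difficulty is to identify the weak limit of the approximate stresses. For $r\ge 11/5$ the velocity is an admissible test function, and the classical monotonicity method applies (see Lions [18]). Wolf [24] reached $r>8/5$ by an $L^\infty$-truncation. The full range was obtained through the Lipschitz truncation of Acerbi and Fusco [1], by Frehse, Málek and Steinhauer [11] for steady flows and by Diening, Růžička and Wolf [9] for unsteady flows; see [6] for implicit responses.

The simplest proof known to us is that of Breit, Diening and Schwarzacher [4], on which [3] relies. It localizes the velocity with a Bogovskiĭ correction, inverts the curl, and removes a harmonic part by a biharmonic projection. It then modifies the potential on a Whitney covering of the level set of an anisotropic maximal function, and estimates the time derivative of the result. Later work, such as [5, 17], also uses Lipschitz truncations at this point. A different route, through compensated compactness, is due to Zhikov and Pastukhova [25]; to our knowledge it does not reach the exponent $6/5$.

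We do not truncate the velocity. We write its equation as a Stokes system with an artificial viscosity, multiply the right-hand side by a characteristic function, and solve the new system in $\mathbb R^3$. The energy inequality for this linear flow, together with the classical $L^\sigma$-estimate, yields the inequality that Minty's method requires.

Several ingredients have precedents. Cutting off a field and restoring a differential constraint by a singular integral is an idea of the calculus of variations; see Iwaniec and Sbordone [15] and Fonseca and Müller [10], and Schiffer and Xylander [22] for a variational treatment of parabolic problems. Our viscosity $\lambda^{r-2}$ is the intrinsic scaling used in [16, 9, 4]. The selection of a good level $\lambda$ is a continuous form of the pigeonhole argument of [8, 4]. What we believe to be new is the comparison argument in Lemma 2.2.

The first part of the paper, section 2, contains that argument. In the second part, section 3, we prove the existence theorems, the main one being Theorem 3.3. The classical results that we use are stated in Appendix A.

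## 2. Constitutive equations and their stability

Throughout, $\Omega\subset\mathbb R^3$ is a bounded domain, $0<T<\infty$, $Q=(0,T)\times\Omega$ and $\Gamma=(0,T)\times\partial\Omega$. We write $Dv$ for the symmetric part of $\nabla v$, $\ell'=\ell/(\ell-1)$, and $\|\cdot\|_{\ell,E}$ for the norm of $L^\ell(E)$. Subsequences are not relabeled.

### 2.1. Maximal monotone graphs

Let $X$ be a finite-dimensional Euclidean space and $1<\ell<\infty$. A set $\mathcal A\subset X\times X$ is a *maximal monotone $\ell$-graph* if

- (A1) $(0,0)\in\mathcal A$;
- (A2) $(a_1-a_2)\cdot(d_1-d_2)\ge0$ for all $(a_1,d_1),(a_2,d_2)\in\mathcal A$;
- (A3) no strictly larger set satisfies (A2);
- (A4) $a\cdot d\ge c_0(|a|^{\ell'}+|d|^\ell)-c_1$ on $\mathcal A$, with some $c_0,c_1>0$.

By Minty's theorem [20], for every $\varepsilon>0$,

$$(a,d)\mapsto d+\varepsilon a\ \text{ is a bijection of }\mathcal A\text{ onto }X\text{ with Lipschitz inverse.}\tag{2.1}$$

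In the bulk we consider responses $S=G(D)$, where $G$ is a continuous map on symmetric matrices and $\{(G(D),D)\}$ is a maximal monotone $r$-graph. This includes the activated Euler fluids of [3],

$$G(D)=2\nu_*(|D|-\delta_*)^+\,\mathcal S(|D|)\,\frac{D}{|D|};\tag{2.2}$$

see Appendix B.

The next lemma is Minty's method, in a form that tolerates small exceptional sets.

**Lemma 2.1.** *Let $\mathcal A$ be a maximal monotone $\ell$-graph and $Y$ a finite measure space. Let $(a_n,d_n)\in\mathcal A$ a.e. in $Y$, with $a_n\rightharpoonup a$ in $L^{\ell'}(Y)$ and $d_n\rightharpoonup d$ in $L^\ell(Y)$. Suppose that there are measurable sets $E_n\subset Y$ with*

$$|Y\setminus E_n|\to0,\qquad \limsup_{n\to\infty}\int_{E_n}(a_n-a)\cdot(d_n-d)\le0 .$$

*Then $(a,d)\in\mathcal A$ a.e., and $\int_{Y'}a\cdot d\le\liminf_n\int_{Y'}a_n\cdot d_n$ for every measurable $Y'\subset Y$.*

*Proof.* By (2.1) there are measurable $(a^*,d^*)\in\mathcal A$ with $a^*+d^*=a+d$. Then
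$$(a-a^*)\cdot(d-d^*)=-|d-d^*|^2\le0 .$$
Hence $a^*\cdot d^*\le |a^*||d|+|a||d^*|+|a||d|$. By (A4) and Young's inequality, $a^*\in L^{\ell'}$ and $d^*\in L^\ell$.

Expand $0\le\int_{E_n}(a_n-a^*)\cdot(d_n-d^*)$ around $(a,d)$. The mixed terms tend to zero, because $\chi_{E_n}(a-a^*)$ and $\chi_{E_n}(d-d^*)$ converge strongly in $L^{\ell'}$ and $L^\ell$. We obtain $0\le-\int_Y|d-d^*|^2$, so $(a,d)=(a^*,d^*)\in\mathcal A$.

Now (A2) gives $a_n\cdot d_n\ge a_n\cdot d+a\cdot(d_n-d)$, and the last assertion follows. ∎

### 2.2. Comparison with a linear Stokes flow

Let $\mu>0$ and $1<\sigma<\infty$. For a matrix field $F\in L^\sigma(Q)$, extended by zero, let $w=L_\mu F$ be the solution of

$$\partial_tw-\mu\Delta w+\nabla\pi=-\operatorname{div}F,\quad \operatorname{div}w=0\quad\text{in }(0,T)\times\mathbb R^3,\qquad w(0)=0,$$

given by Duhamel's formula. The linear operator $L_\mu$ has three classical properties (see Appendix A.1):

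- (L1) $\mu\|\nabla L_\mu F\|_{\sigma,Q}\le C_\sigma\|F\|_{\sigma,Q}$, with $C_\sigma$ independent of $\mu$;
- (L2) $\mu\int_Q|\nabla L_\mu F|^2\le\int_QF:\nabla L_\mu F$ if $F\in L^2(Q)$;
- (L3) $L_\mu:L^\sigma(Q)\to L^\sigma(Q)$ is compact.

**Lemma 2.2.** *Let $1<\sigma<\min\{r,r'\}$. Let $u_n$ be solenoidal vector fields and $H_n,K_n$ matrix fields on $Q$ such that*

$$\nabla u_n\rightharpoonup0\ \text{ in }L^r(Q),\qquad H_n\rightharpoonup0\ \text{ in }L^{r'}(Q),\qquad u_n\to0,\ K_n\to0\ \text{ in }L^\sigma(Q),$$

$$\int_Qu_n\cdot\partial_t\varphi=\int_Q(H_n+K_n):\nabla\varphi\qquad\text{for all solenoidal }\varphi\in C_0^\infty(Q)^3.\tag{2.3}$$

*Then, along a subsequence, there are measurable sets $E_n\subset Q$ with*

$$|Q\setminus E_n|\to0,\qquad\limsup_{n\to\infty}\int_{E_n}H_n:\nabla u_n\le0 .$$

*Proof.* **Step 1. Passage to the whole space.** Fix $\mu>0$ and put $F_n=\mu\nabla u_n-H_n$. We claim that

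$$\nabla(u_n-L_\mu F_n)\to0\quad\text{in }L^1(Q).\tag{2.4}$$

Since $\nabla L_\mu K_n\to0$ by (L1), it suffices to show that $\nabla z_n\to0$ in $L^1(Q)$, where $z_n=u_n-L_\mu(F_n-K_n)$.

By (L3), $z_n\to0$ in $L^\sigma(Q)$. By (L1), $\nabla z_n$ is bounded in $L^\sigma(Q)$. By (2.3), the solenoidal field $z_n$ satisfies
$$\int_Qz_n\cdot\partial_t\varphi=\mu\int_Q\nabla z_n:\nabla\varphi$$
for the same test functions. Taking $\varphi=\operatorname{curl}\psi$, we see that $\operatorname{curl}z_n$ solves the heat equation in $Q$. Hence $\Delta z_n=-\operatorname{curl}\operatorname{curl}z_n$ is bounded on compact subsets of $Q$, uniformly in $n$.

Now integrate the interior estimate for the Laplacian,
$$|\nabla z(x)|\le C\rho^{-4}\|z\|_{1,B_\rho(x)}+C\rho\|\Delta z\|_{\infty,B_\rho(x)},$$
over a compact subset of $Q$. Letting $n\to\infty$ and then $\rho\to0$ gives $\nabla z_n\to0$ in $L^1_{\rm loc}(Q)$. The bound in $L^\sigma(Q)$ improves this to convergence in $L^1(Q)$.

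**Step 2. The estimate at one level.** For $\lambda>0$ set

$$\mu=\lambda^{r-2},\qquad m=\frac{|\nabla u_n|}{\lambda}+\frac{|H_n|}{\lambda^{r-1}},\qquad E=E_{n,\lambda}=\{m\le1\}.$$

Then $|H_n\pm\mu\nabla u_n|\le\lambda^{r-1}m$. In particular $\chi_EF_n$ is bounded. Put
$$w=L_\mu(\chi_EF_n),\qquad R=\nabla u_n-\nabla w .$$

Property (L2) gives $\int_E(\mu\nabla w-F_n):\nabla w\le0$, that is,
$$\int_E(H_n-\mu R):(\nabla u_n-R)\le0 .$$
Dropping the nonnegative term $\mu|R|^2$, we arrive at

$$\int_EH_n:\nabla u_n\le\int_E(H_n+\mu\nabla u_n):R\le\lambda^{r-1}\int_Em\,|R| .\tag{2.5}$$

By linearity,
$$R=\nabla(u_n-L_\mu F_n)+\nabla L_\mu(\chi_{Q\setminus E}F_n).$$
The first term tends to zero in $L^1(Q)$ by (2.4). By (L1), the second has $L^\sigma$-norm at most $C_\sigma\lambda\|m\|_{\sigma,Q\setminus E}$. Hölder's inequality therefore gives

$$\int_EH_n:\nabla u_n\le\eta_n(\lambda)+C_\sigma\lambda^r\|m\|_{\sigma',E}\|m\|_{\sigma,Q\setminus E},$$

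where $\eta_n(\lambda)\to0$ as $n\to\infty$ for each fixed $\lambda$. Define

$$\Theta(t)=\min\{t^\sigma,t^{\sigma'}\},\qquad I_n(\lambda)=\lambda^r\int_Q\Theta(m).$$

Since $\sigma<\sigma'$, we have $\Theta(m)=m^{\sigma'}$ on $E$ and $\Theta(m)=m^\sigma>1$ off $E$. Consequently

$$\int_{E_{n,\lambda}}H_n:\nabla u_n\le\eta_n(\lambda)+C_\sigma I_n(\lambda),\qquad|Q\setminus E_{n,\lambda}|\le\lambda^{-r}I_n(\lambda).\tag{2.6}$$

**Step 3. Choice of the level.** Both $r$ and $r'$ lie in $(\sigma,\sigma')$, so $\int_0^\infty t^{-\ell}\Theta(t)\frac{dt}{t}<\infty$ for $\ell=r$ and $\ell=r'$. We use $\Theta(a+b)\le2^{\sigma'}(\Theta(a)+\Theta(b))$ and substitute $t=|\nabla u_n|/\lambda$ and $t=|H_n|/\lambda^{r-1}$ in the two resulting terms. This yields

$$\int_0^\infty I_n(\lambda)\frac{d\lambda}{\lambda}\le C\int_Q\bigl(|\nabla u_n|^r+|H_n|^{r'}\bigr)\le C .$$

By Fatou's lemma, $\int_1^\infty\liminf_nI_n(\lambda)\frac{d\lambda}{\lambda}<\infty$. Since $\int_1^\infty\frac{d\lambda}\lambda=\infty$, for every $k$ there is $\lambda_k\ge1$ with $\liminf_nI_n(\lambda_k)<1/k$. Choose $n_k>n_{k-1}$ such that $I_{n_k}(\lambda_k)<1/k$ and $\eta_{n_k}(\lambda_k)<1/k$. By (2.6), the sets $E_{n_k,\lambda_k}$ have the required properties. ∎

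## 3. Mathematical analysis of flows of activated Euler fluids

Let $r>6/5$ and let $G$ be as in section 2.1. We study the system

$$\operatorname{div}v=0,\qquad\partial_tv+\operatorname{div}(v\otimes v)-\operatorname{div}S=-\nabla p+b,\qquad S=G(Dv),$$

with $v(0)=v_0$, together with its steady version. On the boundary we require $v\cdot\mathbf n=0$. With $s=-(S\mathbf n)_\tau$ denoting the tangential traction, we impose one of the following conditions:

- (a) no-slip, $v=0$;
- (b) free-slip, $s=0$;
- (c) $(s,v)\in\mathcal B$, where $\mathcal B\subset\mathbb R^3\times\mathbb R^3$ is a maximal monotone $2$-graph.

Condition (c) includes Navier's slip, stick-slip and the other activated conditions of [3]. We treat the three cases together. In cases (a) and (b), all boundary terms below are omitted.

### 3.1. Function spaces

Let $H$ be the closure in $L^2(\Omega)^3$ of the space $C^\infty_{0,\rm div}$ of smooth, compactly supported solenoidal fields. We write $(\cdot,\cdot)$ for the integral pairing over $\Omega$ and $L_0^\ell$ for the functions in $L^\ell(\Omega)$ with zero mean.

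**No-slip case.** In case (a), $\Omega$ is an arbitrary bounded domain. We set $W^\ell=W_0^{1,\ell}(\Omega)^3$ and let $V^\ell$ be the closure of $C^\infty_{0,\rm div}$ in $W^\ell$.

**Slip case.** In cases (b) and (c), $\Omega$ is Lipschitz. We set
$$W^\ell=\{w\in W^{1,\ell}(\Omega)^3:\ w\cdot\mathbf n=0\text{ on }\partial\Omega\},\qquad V^\ell=\{w\in W^\ell:\operatorname{div}w=0\}.$$

In [3] the slip spaces are introduced as closures of $W^{3,2}$-fields, and the Helmholtz decomposition is used in them. We prefer the trace condition because that decomposition is then immediate. It is needed only for the pressure. All other arguments apply verbatim to the closures, since they only require $V^\ell$ to be closed subspaces of the spaces above that contain $C^\infty_{0,\rm div}$ and decrease with $\ell$.

As $r>6/5$, the embedding $V^r\subset H$ is dense and compact. In the slip case the trace map $V^r\to L^1(\partial\Omega)$ is compact as well. The Korn and Gagliardo–Nirenberg inequalities (see [19]) give, for $w\in V^r$,

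$$\|w\|_{W^r}\le C(\|Dw\|_r+\|w\|_2),\qquad\|w\|_{5r/3}\le C\|w\|_2^{2/5}\|w\|_{W^r}^{3/5}.\tag{3.1}$$

We call $\Omega$ axisymmetric if some nonzero rigid motion is tangent to $\partial\Omega$. No nonzero rigid motion vanishes on $\partial\Omega$. The usual compactness argument therefore gives

$$\|w\|_{W^r}\le C(\|Dw\|_r+\|w\|_{1,\partial\Omega}),\tag{3.2}$$

where the boundary term can be dropped in case (a), and also when $\Omega$ is not axisymmetric.

The balance of linear momentum will be written in terms of the functional

$$\langle f,w\rangle=(S-v\otimes v,Dw)+\int_{\partial\Omega}s\cdot w-\langle b,w\rangle .\tag{3.3}$$

### 3.2. Approximations

One approximation serves for all $r>6/5$: we make the convective term and the boundary traction bounded. A cut-off of the convective term is also used in [24].

Put $C_n(z)=e^{-|z|^2/n}z\otimes z$. For $v\in V^r$, the field $e^{-|v|^2/n}v$ belongs to $W^{1,r}$ and has zero or tangential trace. Hence

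$$(C_n(v),\nabla v)=-\frac n2\int_\Omega\operatorname{div}\bigl(e^{-|v|^2/n}v\bigr)=0 .\tag{3.4}$$

In case (c), let $[z]_n$ be the projection of $z\in\mathbb R^3$ onto the closed ball of radius $n$. By (2.1) there is a unique pair $(\beta_n(z),\xi_n(z))\in\mathcal B$ with
$$\xi_n(z)+\tfrac1n\beta_n(z)=[z]_n .$$
The map $\beta_n$ is bounded and continuous. Since $z=\max\{1,|z|/n\}[z]_n$,

$$\beta_n(z)\cdot z\ge\max\{1,|z|/n\}\,\beta_n(z)\cdot\xi_n(z)\ge0 .\tag{3.5}$$

Define

$$\langle N_n(v),w\rangle=-(C_n(v),\nabla w)+\int_{\partial\Omega}\beta_n(v)\cdot w,$$

$$\mathcal D_n(v)=(G(Dv),Dv)+\int_{\partial\Omega}\beta_n(v)\cdot v .$$

By (3.4), $\mathcal D_n(v)=(G(Dv),Dv)+\langle N_n(v),v\rangle$.

For fixed $n$, dominated convergence shows that $N_n(v^k)\to N_n(v)$ in $(V^r)^*$ whenever $v^k\to v$ in $L^1(\Omega)$ and in $L^1(\partial\Omega)$. Likewise, convergence in $L^1(Q)$ and $L^1(\Gamma)$ implies that $N_n(v^k)\to N_n(v)$ in $L^{r'}(0,T;(V^r)^*)$.

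**Lemma 3.1.** *Let $Y$ be $\partial\Omega$ or $\Gamma$. Suppose that $v^n\to v$ in $L^1(Y)$ and $\int_Ys^n\cdot v^n\le C$, where $s^n=\beta_n(v^n)$. Then a subsequence satisfies $s^n\rightharpoonup s$ in $L^2(Y)$, with $(s,v)\in\mathcal B$ a.e. Moreover, $\int_{Y'}s\cdot v\le\liminf_n\int_{Y'}s^n\cdot v^n$ for every measurable $Y'\subset Y$.*

*Proof.* By (3.5) and (A4), $s^n$ and $x^n=\xi_n(v^n)$ are bounded in $L^2(Y)$. Thus $x^n=[v^n]_n-s^n/n$ converges to $v$ in $L^1(Y)$, and hence weakly in $L^2(Y)$. Select a weak limit $s$ of $s^n$ and put $E_n=\{|x^n-v|\le1\}$. Then $|Y\setminus E_n|\to0$ and $\chi_{E_n}(x^n-v)\to0$ in $L^2(Y)$. Apply Lemma 2.1 to $(s^n,x^n)$ and use $s^n\cdot v^n\ge s^n\cdot x^n$. ∎

### 3.3. Analysis of steady flows

**Theorem 3.2.** *Let $r>\frac65$, $q=\max\{r,\frac{3r}{5r-6}\}$ and $b\in(V^r)^*$. In case (b), let $\Omega$ not be axisymmetric. Then there are $v\in V^r$, $S=G(Dv)\in L^{r'}(\Omega)$ and, in case (c), $s\in L^2(\partial\Omega)$ with $(s,v)\in\mathcal B$ a.e., such that*
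$$\langle f,w\rangle=0\qquad\text{for all }w\in V^q .$$

*Assume moreover that $b\in(W^r)^*$, and that $\Omega$ is Lipschitz in case (a) and $C^{1,1}$ in cases (b), (c). Then there is $p\in L_0^{q'}$ with $\langle f,w\rangle=(p,\operatorname{div}w)$ for all $w\in W^q$.*

*Proof.* **Step 1. The approximate problem.** By (A4), $\beta_n\cdot\xi_n\ge\frac{c_0}2|[z]_n|^2-c_1$. So (3.5) shows that, for every $M$, we have $\beta_n(z)\cdot z\ge M|z|-C_M$ for all $z$ and all sufficiently large $n$. Also $(G(Dv),Dv)\ge M\|Dv\|_r-C_M$. Taking $M$ large and using (3.2), we find that for large $n$

$$\mathcal D_n(v)-\langle b,v\rangle\ge\|v\|_{W^r}-C\qquad\text{for all }v\in V^r,\tag{3.6}$$

with $C$ independent of $n$. Fix such an $n$. By (3.6) and Brouwer's theorem, the problem

$$(G(Dv),Dw)+\langle N_n(v),w\rangle=\langle b,w\rangle\qquad\text{for all }w\in V^r\tag{3.7}$$

has Galerkin approximations $v^k$ that are bounded in $V^r$. Along a subsequence, $v^k\rightharpoonup v$ in $V^r$, $G(Dv^k)\rightharpoonup\bar S$ in $L^{r'}$, and $N_n(v^k)\to N_n(v)$ in $(V^r)^*$. Thus (3.7) holds with $\bar S$ in place of $G(Dv)$, and
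$$(G(Dv^k),Dv^k)=\langle b-N_n(v^k),v^k\rangle\to(\bar S,Dv).$$
Lemma 2.1 with $E_k=\Omega$ gives $\bar S=G(Dv)$. Denote this solution of (3.7) by $v^n$.

**Step 2. The limit $n\to\infty$.** We have $\mathcal D_n(v^n)=\langle b,v^n\rangle$. By (3.6), both $\|v^n\|_{W^r}$ and $\mathcal D_n(v^n)$ are bounded. Along a subsequence, $v^n\to v$ weakly in $V^r$ and strongly in $L^2(\Omega)$ and $L^1(\partial\Omega)$, while $G(Dv^n)\rightharpoonup S$ in $L^{r'}$. Lemma 3.1 provides $s$.

Fix $\sigma\in(1,\min\{r,q'\})$. Since $V^r\subset L^{2q'}$, the sequence $C_n(v^n)$ is bounded in $L^{q'}$, and it converges to $v\otimes v$ in measure. It therefore converges weakly in $L^{q'}$ and strongly in $L^\sigma$. As $q\ge9/5$, fields in $W^q$ have traces in $L^2(\partial\Omega)$. Passing to the limit in (3.7), we get $\langle f,w\rangle=0$ on $V^q$.

Regarded as functions on $Q$ that do not depend on time, the fields

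$$u_n=v^n-v,\qquad H_n=G(Dv^n)-S,\qquad K_n=v\otimes v-C_n(v^n)\tag{3.8}$$

satisfy the hypotheses of Lemma 2.2. Since $H_n$ is symmetric, $H_n:\nabla u_n=H_n:Du_n$. Lemma 2.1 now gives $S=G(Dv)$.

**On the pressure.** Let $\mathcal R$ be the right inverse of the divergence from Appendix A.3. Define $p\in L_0^{q'}$ by

$$(p,g)=\langle f,\mathcal Rg\rangle\qquad\text{for all }g\in L^q_0 .\tag{3.9}$$

For $w\in W^q$ we have $w-\mathcal R\operatorname{div}w\in V^q$. Hence $\langle f,w\rangle=(p,\operatorname{div}w)$. ∎

### 3.4. Analysis of unsteady flows

For a test function $\varphi$ we abbreviate

$$\mathcal M(\varphi)=\int_0^T\langle f,\varphi\rangle-\int_Qv\cdot\partial_t\varphi-(v_0,\varphi(0)).$$

**Theorem 3.3.** *Let $r>\frac65$, $q=\max\{r,\frac{5r}{5r-6}\}$, $v_0\in H$ and $b\in L^{r'}(0,T;(W^r)^*)$. In each of the cases (a), (b), (c) there are*

$$v\in L^\infty(0,T;H)\cap L^r(0,T;V^r)\cap C([0,T];L^2_{\rm weak}),\qquad S=G(Dv)\in L^{r'}(Q),$$

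*and, in case (c), $s\in L^2(\Gamma)$ with $(s,v)\in\mathcal B$ a.e., such that the following hold.*

*(i) $\mathcal M(\varphi)=0$ for all $\varphi\in C_0^\infty([0,T);V^q)$, and $\|v(t)-v_0\|_2\to0$ as $t\to0+$.*

*(ii) For every $t\in[0,T]$,*

$$\frac12\|v(t)\|_2^2+\int_0^t\!\!\int_\Omega S:Dv+\int_0^t\!\!\int_{\partial\Omega}s\cdot v\le\frac12\|v_0\|_2^2+\int_0^t\langle b,v\rangle .\tag{3.10}$$

*If $r\ge\frac{11}5$, then equality holds and $v\in C([0,T];L^2)$.*

*(iii) In cases (b) and (c), if $\Omega$ is $C^{1,1}$, there is $p\in L^{q'}(0,T;L_0^{q'})$ such that*
$$\mathcal M(\varphi)=\int_Qp\operatorname{div}\varphi\qquad\text{for all }\varphi\in C_0^\infty([0,T);W^q).$$

*(iv) In case (a), let $\Omega$ be $C^1$, or Lipschitz with a constant that is small in terms of $r$. Then there are $P^1\in L^\infty(0,T;L^6_0)$, harmonic in $x$, and $p^2\in L^{q'}(0,T;L_0^{q'})$ such that*
$$\mathcal M(\varphi)=\int_Qp^2\operatorname{div}\varphi-\int_QP^1\operatorname{div}\partial_t\varphi\qquad\text{for all }\varphi\in C_0^\infty([0,T);W^q).$$
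*If $\Omega$ is $C^{1,1}$, then also $\nabla P^1\in L^\infty(0,T;L^2)\cap L^{5r/3}(Q)$.*

*Proof.* **Step 1. The approximate problem.** Fix $n$. We look for $v$ such that, for all $t\in[0,T]$ and $w\in V^r$,

$$(v(t)-v_0,w)+\int_0^t\bigl[(G(Dv),Dw)+\langle N_n(v)-b,w\rangle\bigr]=0 .\tag{3.11}$$

Choose $w_j\in V^r$, orthonormal in $H$, whose span is dense in $V^r$. Carathéodory's theorem gives local Galerkin solutions $v^k$ with values in the span of $w_1,\dots,w_k$. They satisfy

$$\frac12\|v(t)\|_2^2+\int_0^t\mathcal D_n(v)=\frac12\|v(0)\|_2^2+\int_0^t\langle b,v\rangle .\tag{3.12}$$

By (A4), (3.1), (3.5) and the inequalities of Young and Gronwall, this identity implies

$$\sup_t\|v(t)\|_2+\|v\|_{L^r(0,T;V^r)}+\|v\|_{5r/3,Q}+\|G(Dv)\|_{r',Q}+\int_\Gamma\beta_n(v)\cdot v\le C,\tag{3.13}$$

with $C$ independent of $k$ and $n$. In particular the $v^k$ exist on $[0,T]$.

For each $j$, the derivatives $\frac d{dt}(v^k,w_j)$ are bounded in $L^{r'}(0,T)$. Lemma A.1 provides a limit $v$, and we may assume that $G(Dv^k)\rightharpoonup\bar S$ in $L^{r'}(Q)$. Since $N_n(v^k)\to N_n(v)$, equation (3.11) holds with $\bar S$ in place of $G(Dv)$. Thus $v(0)=v_0$ and $\partial_tv\in L^{r'}(0,T;(V^r)^*)$. The chain rule (A.1) and the weak convergence of $v^k(T)$ give

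$$\begin{aligned}\limsup_k\int_QG(Dv^k):Dv^k&=\limsup_k\Bigl[\frac{\|v^k(0)\|_2^2-\|v^k(T)\|_2^2}2+\int_0^T\langle b-N_n(v^k),v^k\rangle\Bigr]\\&\le\frac{\|v_0\|_2^2-\|v(T)\|_2^2}2+\int_0^T\langle b-N_n(v),v\rangle=\int_Q\bar S:Dv .\end{aligned}$$

By Lemma 2.1, $\bar S=G(Dv)$. Denote this solution of (3.11) by $v^n$. By (A.1) it satisfies (3.12), and therefore (3.13).

**Step 2. The limit $n\to\infty$.** Note that $q'=\min\{r',5r/6\}>1$. By (3.13), $C_n(v^n)$ is bounded in $L^{q'}(Q)$. Hence $\frac d{dt}(v^n,w)$ is bounded in $L^{q'}(0,T)$ for each $w\in C^\infty_{0,\rm div}$. Lemma A.1 provides a weakly continuous limit $v$ with $v(0)=v_0$. We may assume that $G(Dv^n)\rightharpoonup S$ in $L^{r'}(Q)$. Lemma 3.1 provides $s$, with $(s,v)\in\mathcal B$ a.e. on $\Gamma$.

Fix $\sigma\in(1,\min\{r,q'\})$. As in the steady case, $C_n(v^n)\to v\otimes v$ weakly in $L^{q'}(Q)$ and strongly in $L^\sigma(Q)$. Since $q\ge11/5$, we have $f\in L^{q'}(0,T;(W^q)^*)$. Passing to the limit in (3.11) gives

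$$(v(t)-v_0,w)+\int_0^t\langle f,w\rangle=0\qquad\text{for all }t\in[0,T],\ w\in V^q.\tag{3.14}$$

Take $w=-\partial_t\varphi(t)$, integrate over $(0,T)$, and integrate by parts. The left-hand side becomes $\mathcal M(\varphi)$, so $\mathcal M(\varphi)=0$.

**Step 3. Identification of the stress.** Subtract (3.14) from (3.11). The force cancels, and the boundary terms vanish for compactly supported test functions. Hence the fields (3.8) satisfy (2.3). The other hypotheses of Lemma 2.2 were verified in Step 2. Lemmas 2.2 and 2.1 give $S=G(Dv)$ a.e. in $Q$.

**Step 4. Energy and initial datum.** For every $t$ we have $v^n(t)\rightharpoonup v(t)$ in $H$. Together with the lower semicontinuity in Lemmas 2.1 and 3.1, this turns (3.12) into (3.10).

The dissipation in (3.10) is nonnegative, so $\limsup_{t\to0+}\|v(t)\|_2\le\|v_0\|_2$. With the weak continuity of $v$, this yields $v(t)\to v_0$ in $L^2$.

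If $r\ge11/5$, then $q=r$ and $\partial_tv=-f\in L^{r'}(0,T;(V^r)^*)$. Moreover $|v|^2|\nabla v|\in L^1(Q)$, so letting $n\to\infty$ in (3.4) gives $(v\otimes v,Dv)=0$ for a.e. $t$. Now (A.1) gives $v\in C([0,T];L^2)$ and equality in (3.10). This proves (i) and (ii).

**On the pressure: slip case.** As in [7, 3], we use the Neumann problem. Define $p(t)$ by (3.9); then $p\in L^{q'}(0,T;L_0^{q'})$. For $w\in W^q$, the field $\mathcal R\operatorname{div}w$ is a gradient and hence orthogonal to $H$. Testing (3.14) with $w-\mathcal R\operatorname{div}w$, we obtain

$$(v(t)-v_0,w)+\int_0^t\langle f,w\rangle=\int_0^t(p,\operatorname{div}w)\qquad\text{for all }w\in W^q.\tag{3.15}$$

The choice $w=-\partial_t\varphi(t)$ gives (iii).

**On the pressure: no-slip case.** We split the pressure as in [24, 3], with the Stokes pressure operator $\Pi$ of Appendix A.4, used for the exponents $6$ and $q'$.

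Let $y$ be a free-slip solution, as just constructed, in a ball containing $\Omega$. We take zero force and the zero extension of $v_0$ as initial datum. Then $y$ is solenoidal and belongs to $L^\infty(0,T;L^2)\cap L^{5r/3}(Q)$. Restricting (3.15) for $y$ to test functions in $W_0^{1,q}(\Omega)^3$, we find
$$y(t)=v_0-\int_0^th\qquad\text{for some }h\in L^{q'}(0,T;W^{-1,q'}(\Omega)).$$

By (3.14), the functional
$$g(t)=v(t)-v_0+\int_0^tf=v(t)-y(t)+\int_0^t(f-h)$$
vanishes on $V^q$. The argument following (3.9) shows that it is the gradient of a function in $L_0^{q'}$. Hence $g(t)=\nabla\Pi g(t)$. Set
$$P^1=-\Pi(v-y),\qquad p^2=-\Pi(f-h).$$
Then
$$\langle g(t),w\rangle=\Bigl(P^1(t)+\int_0^tp^2,\ \operatorname{div}w\Bigr)\qquad\text{for all }w\in W^q,$$
and $w=-\partial_t\varphi(t)$ gives the identity in (iv).

The boundedness of $\Pi$ gives $p^2\in L^{q'}(0,T;L_0^{q'})$. Since $L^2\subset W^{-1,6}$, it also gives $P^1\in L^\infty(0,T;L^6_0)$. Furthermore $\Delta P^1=-\operatorname{div}(v-y)=0$. If $\Omega$ is $C^{1,1}$, then $\|\nabla P^1(t)\|_\ell\le C\|v(t)-y(t)\|_\ell$ for $\ell=2$ and $\ell=5r/3$, which proves the last assertion. ∎

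**Remark 3.4.** In [3] the role of $y$ is played by $v_0$ itself. That choice gives $\nabla P^1\in L^{5r/3}(Q)$ under the additional assumption $v_0\in L^{5r/3}(\Omega)$. The auxiliary flow $y$ serves only to obtain this bound for every $v_0\in H$.

## 4. Concluding remarks

The proof has one approximation for all $r>6/5$ and one identification lemma for steady and unsteady flows. It uses no maximal function, Whitney covering, parabolic Poincaré inequality, biharmonic projection or biting lemma. The time derivative is handled by the energy inequality (L2) of a linear problem, and the pressure disappears when one takes a curl. The only harmonic analysis in Lemma 2.2 is the estimate (L1); singular integral estimates are needed in [4] as well.

Lemma 2.2 gives less than a Lipschitz truncation, since it produces no Lipschitz field that agrees with $u_n$ on a large set. The existence theory does not require such a field.

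## Appendix A. Auxiliary tools

### A.1. The Stokes system in the whole space

With $\mathbb P$ the Leray projection on $\mathbb R^3$,
$$L_\mu F(t)=-\int_0^te^{\mu(t-t')\Delta}\,\mathbb P\operatorname{div}F(t')\,dt' .$$
For $\mu=1$, the map $F\mapsto\nabla L_1F$ is the Fourier multiplier on $\mathbb R^{1+3}$ with entries
$$\frac{\xi_j\xi_l}{\mathrm i\tau+|\xi|^2}\Bigl(\delta_{ik}-\frac{\xi_i\xi_k}{|\xi|^2}\Bigr).$$
It is bounded on $L^\sigma$ for $1<\sigma<\infty$ by the Marcinkiewicz multiplier theorem [23, Chapter IV]. Rescaling time gives (L1) for all $\mu$.

Property (L2) follows from the energy identity for $w=L_\mu F$,
$$\tfrac12\|w(T)\|_2^2+\mu\int_0^T\|\nabla w\|_2^2=\int_QF:\nabla w ,$$
where the norms are taken over $\mathbb R^3$.

Finally, $\|w(t)\|_\sigma\le C_\mu\int_0^t(t-t')^{-1/2}\|F(t')\|_\sigma\,dt'$ and $\partial_tw=\mu\Delta w-\mathbb P\operatorname{div}F$. So $w$ is controlled by $\|F\|_{\sigma,Q}$ in $L^\sigma(0,T;W^{1,\sigma})$, and $\partial_tw$ is controlled in $L^\sigma(0,T;W^{-1,\sigma})$. The Aubin–Lions lemma [18], applied on a ball containing $\Omega$, gives (L3).

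### A.2. Chain rule and compactness in time

If $u\in L^r(0,T;V^r)$ and $\partial_tu\in L^{r'}(0,T;(V^r)^*)$, then (see [21, Chapter 7])

$$u\in C([0,T];H),\qquad\frac12\|u(t)\|_2^2-\frac12\|u(0)\|_2^2=\int_0^t\langle\partial_tu,u\rangle .\tag{A.1}$$

The following is Hopf's classical compactness argument.

**Lemma A.1.** *Let $v^n\in C([0,T];H)$ be bounded in $L^\infty(0,T;H)\cap L^r(0,T;V^r)$. Let $\{e_j\}$ span a dense subspace of $H$, and suppose that for each $j$ the functions $t\mapsto(v^n(t),e_j)$ are equicontinuous. Then there is a weakly continuous $v:[0,T]\to H$ such that, along a subsequence,*

- *$v^n(t)\rightharpoonup v(t)$ in $H$ for every $t$, and $v^n\rightharpoonup v$ in $L^r(0,T;V^r)$;*
- *$v^n\to v$ in $L^2(Q)$ and, in the slip case, in $L^1(\Gamma)$.*

*Proof.* The Arzelà–Ascoli theorem and a diagonal argument give uniform convergence of each $(v^n,e_j)$. With the assumed bounds, this yields $v$ and the weak convergences.

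For every $\varepsilon>0$ there is $J$ such that
$$\|u\|_2+\|u\|_{1,\partial\Omega}\le\varepsilon\|u\|_{W^r}+J\sum_{j\le J}|(u,e_j)|\qquad\text{for all }u\in V^r .$$
Otherwise there would be unit vectors $u_J\rightharpoonup0$ in $V^r$ whose left-hand sides exceed $\varepsilon$, contrary to the compact embeddings of section 3.1. Apply this inequality to $v^n(t)-v(t)$ and integrate in time. We get convergence in $L^1(0,T;L^2)$ and in $L^1(\Gamma)$. The bound in $L^\infty(0,T;H)$ then gives convergence in $L^2(Q)$. ∎

### A.3. Right inverses of the divergence

For $1<q<\infty$ there is a bounded linear operator $\mathcal R:L_0^q\to W^q$ such that $\operatorname{div}\mathcal Rg=g$, and $w-\mathcal R\operatorname{div}w\in V^q$ for all $w\in W^q$, in the following two situations.

- In the no-slip case with $\Omega$ Lipschitz, $\mathcal R$ is the Bogovskiĭ operator. Here $V^q$ consists of all solenoidal fields in $W^q$; see [12, Chapter III].
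- In the slip case with $\Omega$ of class $C^{1,1}$, we take $\mathcal Rg=\nabla\phi$, where $\Delta\phi=g$ in $\Omega$ and $\partial_{\mathbf n}\phi=0$ on $\partial\Omega$. Then $\|\nabla\phi\|_{W^{1,q}}\le C\|g\|_q$; see [14, Chapter 2].

### A.4. The steady Stokes system

This result is used only for Theorem 3.3(iv). Let $1<\ell<\infty$, and let $\Omega$ be $C^1$, or Lipschitz with a constant that is small in terms of $\ell$. By [13, Theorem 2.1], for each $g\in W^{-1,\ell}(\Omega)^3$ the system
$$-\Delta U+\nabla\pi=g,\qquad\operatorname{div}U=0$$
has a unique solution $(U,\pi)\in W_0^{1,\ell}(\Omega)^3\times L_0^\ell$, and $\Pi:g\mapsto\pi$ is bounded. By uniqueness, $\Pi$ does not depend on $\ell$, and $\Pi\nabla\pi=\pi$ for $\pi\in L^\ell_0$. Taking the divergence shows that $\Delta\Pi g=\operatorname{div}g$. If $\Omega$ is $C^{1,1}$, then $\|\nabla\Pi g\|_\ell\le C\|g\|_\ell$; see [2, section 4].

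## Appendix B. The activated responses

In (2.2), $\nu_*>0$ and $\delta_*\ge0$. The function $\mathcal S(d)$ is one of
$$1\quad(r=2),\qquad(d/d_*)^{r-2},\qquad\bigl(A+(d/d_*)^2\bigr)^{\frac{r-2}2},\qquad1+A(d/d_*)^{r-2}\quad(r>2),$$
with $A,d_*>0$.

In each case $d\,\mathcal S(d)$ is continuous and nondecreasing, tends to zero as $d\to0$, and is comparable to $d^{r-1}$ for large $d$. The same is then true of $\phi(d)=2\nu_*(1-\delta_*/d)^+d\,\mathcal S(d)$. Thus $G$ is the gradient of the convex $C^1$ function $D\mapsto\int_0^{|D|}\phi$. It is therefore continuous and maximal monotone, with $G(0)=0$. For large $|D|$, the quantities $G(D):D$, $|D|^r$ and $|G(D)|^{r'}$ are comparable, which gives (A4).

## References

[1] E. Acerbi and N. Fusco, *Semicontinuity problems in the calculus of variations*, Arch. Rational Mech. Anal. 86 (1984), 125–145.

[2] C. Amrouche and V. Girault, *Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension*, Czechoslovak Math. J. 44 (1994), 109–140.

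[3] J. Blechta, J. Málek and K. R. Rajagopal, *On the classification of incompressible fluids and a mathematical analysis of the equations that govern their motion*, arXiv:1902.04853.

[4] D. Breit, L. Diening and S. Schwarzacher, *Solenoidal Lipschitz truncation for parabolic PDEs*, Math. Models Methods Appl. Sci. 23 (2013), 2671–2700.

[5] M. Bulíček, J. Burczak and S. Schwarzacher, *Well posedness of nonlinear parabolic systems beyond duality*, arXiv:1810.05061.

[6] M. Bulíček, P. Gwiazda, J. Málek and A. Świerczewska-Gwiazda, *On unsteady flows of implicitly constituted incompressible fluids*, SIAM J. Math. Anal. 44 (2012), 2756–2801.

[7] M. Bulíček, J. Málek and K. R. Rajagopal, *Navier's slip and evolutionary Navier–Stokes-like systems with pressure and shear-rate dependent viscosity*, Indiana Univ. Math. J. 56 (2007), 51–85.

[8] L. Diening, J. Málek and M. Steinhauer, *On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications*, ESAIM Control Optim. Calc. Var. 14 (2008), 211–232.

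[9] L. Diening, M. Růžička and J. Wolf, *Existence of weak solutions for unsteady motions of generalized Newtonian fluids*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 1–46.

[10] I. Fonseca and S. Müller, *$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures*, SIAM J. Math. Anal. 30 (1999), 1355–1390.

[11] J. Frehse, J. Málek and M. Steinhauer, *On analysis of steady flows of fluids with shear-dependent viscosity based on the Lipschitz truncation method*, SIAM J. Math. Anal. 34 (2003), 1064–1083.

[12] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[13] G. P. Galdi, C. G. Simader and H. Sohr, *On the Stokes problem in Lipschitz domains*, Ann. Mat. Pura Appl. 167 (1994), 147–163.

[14] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[15] T. Iwaniec and C. Sbordone, *Weak minima of variational integrals*, J. Reine Angew. Math. 454 (1994), 143–161.

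[16] J. Kinnunen and J. L. Lewis, *Very weak solutions of parabolic systems of $p$-Laplacian type*, Ark. Mat. 40 (2002), 105–132.

[17] C. Lienstromberg, S. Schiffer and R. Schubert, *A variational approach to the Navier–Stokes equations with shear-dependent viscosity*, arXiv:2312.03546.

[18] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[19] J. Málek, J. Nečas, M. Rokyta and M. Růžička, *Weak and Measure-valued Solutions to Evolutionary PDEs*, Chapman & Hall, 1996.

[20] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.

[21] T. Roubíček, *Nonlinear Partial Differential Equations with Applications*, 2nd ed., Birkhäuser, 2013.

[22] S. Schiffer and E. Xylander, *A variational view on constitutive laws in parabolic problems*, arXiv:2506.23910.

[23] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

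[24] J. Wolf, *Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity*, J. Math. Fluid Mech. 9 (2007), 104–138.

[25] V. V. Zhikov and S. E. Pastukhova, *Lemmas on compensated compactness in elliptic and parabolic equations*, Trudy Mat. Inst. Steklova 270 (2010), 110–137.
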